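# On Minor-Free Supergraphs Satisfying First-Order Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal H$ be a finite set of graphs and let $\varphi$ be a first-order sentence. Consider the class of graphs that can be turned into an $\mathcal H$-minor-free model of $\varphi$ by adding edges. We prove that whenever this class is closed under minors, its excluded minors can be computed from $\mathcal H$ and $\varphi$. No bound on treewidth is assumed.

It follows that one can decide, in time $f(\mathcal H,d)\cdot\|G\|^{1+o(1)}$ with $f$ computable, whether an arbitrary graph $G$ has an $\mathcal H$-minor-free supergraph of diameter at most $d$. The diameter may be replaced by any contraction-closed parameter that is effectively first-order definable. Earlier constructive methods for these problems require the supergraphs to have bounded treewidth.

## 1. Introduction

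A parameterized problem is *strongly uniformly fixed-parameter tractable* if a single algorithm solves it in time $f(k)\cdot n^{O(1)}$ for a computable function $f$. The theory of Robertson and Seymour [RS95, RS04] gives less than this. It shows that every minor-closed class has finitely many excluded minors, and hence a fast recognition algorithm, but it gives no way of finding either. In general no such way exists [FL89], even if the class is given by a monadic second-order sentence [CDF97].

Completion problems are a standard example of this difficulty. They ask whether a graph can be extended to a graph with a prescribed property. The yes-instances are often closed under minors for simple reasons. Their definition, however, quantifies over edges that are absent from the input, so the usual logical tools do not apply to it.

De Oliveira Oliveira [Oli21] gave a constructive metatheorem for such problems. Given a sentence $\varphi$ of counting monadic second-order logic (CMSO) and a connected graph $G$ of maximum degree $\Delta$, his algorithm decides whether $G$ has a supergraph of treewidth at most $t$ satisfying $\varphi$. It runs in time $f(|\varphi|,t)\cdot 2^{O(\Delta t)}\cdot|G|^{O(t)}$. In this work we consider supergraphs from an arbitrary minor-closed class, and we compute the excluded minors themselves.

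### 1.1. Main Result

An *$(\mathcal H,\varphi)$-completion* of $G$ is an $\mathcal H$-minor-free model of $\varphi$ obtained from $G$ by adding edges. Our main result, Theorem 6.2, gives the following.

> There is an algorithm that takes a finite set of graphs $\mathcal H$ and a first-order sentence $\varphi$ such that the graphs with an $(\mathcal H,\varphi)$-completion form a minor-closed class, and outputs the excluded minors of this class.

Thus, whenever the graph minor theorem applies to a completion problem of this form, it applies effectively. If the $\mathcal H$-minor-free models of $\varphi$ are closed under contraction, the hypothesis holds automatically, and any number of new vertices may be allowed as well (Corollary 6.3).

First-order logic cannot be replaced by monadic second-order logic here. A minor-closed class coincides with the class of graphs that can be completed into it, so this would contradict [CDF97]. Our algorithm is a search whose termination rests on the graph minor theorem, and we obtain no closed-form bound on its running time.

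### 1.2. Diameter Improvement

Planar Diameter Improvement asks whether a graph has a planar supergraph of diameter at most $d$. Finding a constructive algorithm for it is the open problem that motivates [CGK+17] and [Oli21]. The latter gives an XP algorithm for connected graphs of bounded degree, and extends it to classes that exclude an apex graph. That is the limit of any method that needs supergraphs of bounded treewidth: these are exactly the minor-closed classes in which diameter bounds treewidth [Epp00].

We show that diameter improvement is strongly uniformly fixed-parameter tractable in *every* minor-closed class, on all input graphs (Theorem 7.1). This includes apex graphs, linklessly embeddable graphs, and $K_h$-minor-free graphs for all $h$.

### 1.3. Contraction-Closed Parameters

The same conclusion holds for every contraction-closed, effectively first-order definable parameter (Theorem 7.2). Examples are the radius, the domination number and the connected domination number. For such parameters and minor-closed classes, this removes the hypotheses of [Oli21] on apex minors, growth of the parameter, degree and connectivity. The running time also drops from XP to almost linear.

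### 1.4. Related Work

Excluded minors can be computed from a monadic second-order definition of a class together with a suitable treewidth bound [APS91, AGK08]. Adler, Grohe and Kreutzer [AGK08] use this to treat unions and apex extensions of minor-closed classes. Fomin et al. [FGS+21] obtain constructibility results for classes defined in their compound logics. These approaches start from a logical definition of the class itself, which a completion problem does not supply. From them we take the scheme of enumerating candidate obstruction sets until one can be verified.

The closest result is due to Courcelle and Sénizergues [CS96], who compute the excluded minors of a minor-closed class given by a hyperedge replacement grammar. The minors of the models of a CMSO sentence of treewidth at most $t$ are effectively generated by such a grammar [CE12]. Their theorem therefore already yields the excluded minors for Planar Diameter Improvement, although this seems to have gone unnoticed. Our contribution is the case of unbounded treewidth, which these grammars cannot generate.

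We use the flat wall theorem [RS95, KTW18, SST24], the combing lemma of Golovach, Stamoulis and Thilikos [GST23], and Gaifman's theorem [Gai82]. Rerouting a minor through equivalent pieces of a homogeneous wall is an idea of [RS95], developed in [BST20]. Gaifman's theorem has been combined with irrelevant-vertex arguments before, for instance in [FGS+21].

### 1.5. Proof Sketch and Organization of the Paper

Let $\mathcal D$ be the class of yes-instances. A completion is itself a yes-instance, so every edge-maximal graph of $\mathcal D$ satisfies $\varphi$. To verify a candidate set $\mathcal F$ of excluded minors, it is therefore enough to check that all edge-maximal $\mathcal F$-minor-free graphs satisfy $\varphi$. We show that only graphs of computably bounded treewidth need to be checked.

Section 2 collects the tools. Section 3 describes the flat part of a graph of large treewidth. Section 4 introduces *grafting*, an operation that restores a deleted flat region while retaining whatever has replaced it.

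Section 5 contains the main argument. We delete a flat region from an edge-maximal graph and add edges until the graph is edge-maximal again. We then graft the region back and add edges once more. All new edges stay near the place of the change, so local first-order properties are gained and never lost. After boundedly many rounds, a graph smaller than the original is indistinguishable from a graph containing the original as a minor (Theorem 5.2). Section 6 derives the main theorem, and Section 7 gives the applications.

## 2. Preliminaries

**Graphs.** Graphs are finite, simple and non-empty. We write $|G|$ for the number of vertices, $\|G\|$ for the number of vertices and edges, and $G\sqcup jK_1$ for $G$ with $j$ isolated vertices added. We write $H\preceq G$ if $H$ is a minor of $G$. The class of graphs with no minor in $\mathcal F$ is $\mathrm{Excl}(\mathcal F)$. In a *rooted* minor, the branch set of each root contains the corresponding root of the host graph.

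A graph $G\in\mathcal C$ is *edge-maximal* in $\mathcal C$ if $G+uv\notin\mathcal C$ for all distinct non-adjacent $u,v$. A *saturation* of $G$ is an edge-maximal member of $\mathcal C$ obtained from $G$ by adding edges.

**Logic.** We write $G\equiv_q H$ if $G$ and $H$ satisfy the same first-order sentences of quantifier rank at most $q$. This relation is preserved by disjoint unions. A *local property* of vertex-coloured graphs is a sentence of the following form: there are $b$ vertices whose balls of radius $r$ are pairwise disjoint, and each of these vertices satisfies a given first-order formula within its own ball. We call these balls *witnesses*.

**Theorem 2.1** ([Gai82]). *Every first-order sentence is effectively equivalent to a Boolean combination of local properties.*

**Theorem 2.2** ([Cou90, CE12]). *Given a CMSO sentence and an integer $t$, one can decide whether the sentence has a model of treewidth at most $t$.*

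**Meshes.** A *mesh* of order $n$ in a plane graph consists of $n$ disjoint horizontal paths and $n$ disjoint vertical paths arranged as in a grid, except that each crossing may be a path. Its outermost paths bound a disc containing it. A *box* of side $\ell$ is the closed disc bounded by two horizontal paths and two vertical paths, where the indices in each pair differ by $\ell$. The boundary cycle of a box is a *square*. Once a crossing is chosen as a centre, $S_j$ denotes the square of side $2j$ around it.

**Railed annuli.** A *railed annulus* is a closed annulus $T$ with disjoint nested cycles, the first and last of which bound $T$, and with disjoint paths across $T$, called *rails*. Each rail meets each cycle in a non-empty path. The following is the form of the combing lemma that we need. The function $\kappa$ is computable because the bound in the unique linkage theorem is [KW10].

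**Theorem 2.3** ([GST23]). *There is a computable function $\kappa$ with the following property. Suppose that part of a graph is drawn in a railed annulus $T$ with $\kappa(k)$ cycles and $\kappa(k)$ rails, and that every edge with an end in the interior of $T$ is drawn in $T$. Let $L$ be a union of at most $k$ disjoint paths with no end in $T$. Then the same pairs of ends are joined by a union $L'$ of disjoint paths such that:*

1. *outside $T$, $L'$ is contained in $L$;*
2. *between some two consecutive cycles of $T$, $L'$ is contained in the rails.*

## 3. Skeletons and Boards

In this section we represent a flat part of a graph by a plane graph. We then show that every small drawing can be reproduced in a sufficiently thick annulus of this plane graph.

**Definition 3.1.** Let $A\subseteq V(G)$. A *skeleton* of $(G,A)$ is a connected plane graph $\Gamma$ whose vertices are divided into *nodes* and *cells*. Each cell $c$ has an *interior* $I_c\subseteq V(G)\setminus A$, and the following conditions hold.

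- **F1.** The nodes are vertices of $G-A$, and adjacent nodes are adjacent in $G$. The cells are pairwise non-adjacent and have degree 1, 2 or 3. Their interiors are pairwise disjoint and contain no node.
- **F2.** The neighbourhood in $G-A$ of each component of $G[I_c]$ is $N_\Gamma(c)$. Each node is adjacent to exactly one cell with empty interior, its *leaf cell*, which has degree 1.
- **F3.** If a node $x$ is not on the outer face, then each neighbour of $x$ in $G-A$ is a node adjacent to $x$ in $\Gamma$, or lies in the interior of a cell adjacent to $x$.
- **F4.** For each cell $c$ of degree $d$, there are $d$ disjoint paths in $\Gamma-c$ from $N_\Gamma(c)$ to the outer face of $\Gamma$.

The next theorem restates the flat wall theorem. The translation is given in Appendix A.

**Theorem 3.2.** *There are computable functions $a(h)$ and $t_0(h,n)$ with the following property. Every $K_h$-minor-free graph $G$ of treewidth greater than $t_0(h,n)$ has a set $A$ of at most $a(h)$ vertices and a skeleton of $(G,A)$ containing a mesh of order $n$ whose disc has no vertex on the outer face.*

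A vertex of $G$ is *represented* in a region $T$ of the plane if it is a node drawn in $T$ or lies in the interior of a cell drawn in $T$. We write $V(T)$ for the set of these vertices. A graph $Z$ *agrees with $G$ on $T$* if it contains $A\cup V(T)$ and every vertex of $V(T)$ has the same neighbours in $Z$ as in $G$.

For a cell $c$, let $G_c$ be the graph on $I_c\cup N_\Gamma(c)\cup A$ formed by the edges with an end in $I_c$. If $c$ is the leaf cell of $x$, we take the edges between $x$ and $A$ instead. We root $G_c$ at $A$, in a fixed order, and at the nodes of $c$, in a fixed clockwise order. Given an integer $s$, the *type* of $c$ consists of its degree and the set of rooted minors of $G_c$ with at most $s$ vertices. The number of types is computably bounded in $s$ and $|A|$.

The *palette* of a box is the set of types of the cells drawn in its interior. A mesh is *homogeneous* if every box of side 1 has the same palette as the whole mesh.

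**Lemma 3.3.** *For every $s$, the mesh in Theorem 3.2 can be taken to be homogeneous, with a computable treewidth bound that also depends on $s$.*

*Proof.* Suppose there are $\theta$ types, and start with a box of side $n^{\theta+1}$. Divide it into $n^2$ equal boxes. If all of them have the palette of the whole box, their bounding paths form a homogeneous mesh. Otherwise repeat the argument inside a box with a smaller palette. This can happen at most $\theta$ times. ∎

Fix a homogeneous mesh. A *pattern* is a multigraph drawn in a cylinder. Its vertices on the two boundary circles are its *terminals*. Some pairwise non-adjacent non-terminal vertices are *labelled*. Each of these carries a palette type of the same degree and a clockwise ordering of its edges. The *size* of a pattern is its number of vertices and edges.

A *realization* of a pattern is a minor model of it in the skeleton in which each labelled vertex is represented by a single cell of its type, with the edges in the prescribed order.

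**Definition 3.4.** A railed annulus in $\Gamma$ is an *$m$-board* if the following holds. Take any pattern of size at most $m$. On each boundary circle, assign the terminals to distinct rails, respecting the cyclic order. Then the pattern has a realization within the annulus in which the branch set of each terminal contains the intersection of its rail with the corresponding boundary cycle.

**Lemma 3.5.** *There is an even constant $\sigma$ with the following property. Given $m$, one can compute $w>m$ and $\ell$ such that, in a homogeneous mesh, the annulus between $S_j$ and $S_{j+\ell}$ is an $m$-board for every $j>w\sigma$. Its rails are the right-hand parts of the horizontal paths at heights $\sigma,2\sigma,\dots,w\sigma$ above the centre.*

*Proof.* The proof has three steps.

*Shifting paths.* Consider $d$ disjoint paths travelling along a cylindrical grid with more than $d$ rails. One cycle suffices to move a path to a free neighbouring rail. With computably many cycles, the paths can therefore be moved to any rails in the same cyclic order.

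*Attaching a cell.* Take a box of side $\sigma$, a palette type of degree $d$, and $d$ distinct sides of the box in clockwise order. We claim that the box contains a cell of this type whose nodes are joined, in order, to the middles of these sides by disjoint paths through the interior of the box.

In this step, squares are taken around the centre of the box, and the four half-lines of the mesh from this centre serve as rails. Choose a cell $c$ of the required type inside $S_1$. By F4, there are $d$ disjoint paths from its nodes to $S_4$ that avoid $c$. Take the union of these paths, the squares $S_2,S_3,S_4$, and $d$ rail segments from $S_2$ to $S_5$. A set of fewer than $d$ vertices misses one of the paths, one of the squares and one of the segments. By Menger's theorem, the nodes of $c$ are linked to the outer ends of the segments. Planarity preserves their cyclic order. If $\sigma$ is large enough, the remaining squares shift the paths to the required sides.

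*Drawing the pattern.* Approximate the pattern in a sufficiently fine cylindrical grid. Each unlabelled vertex becomes a tree. Each labelled vertex is placed in a face, with its edges going to distinct corners of that face. We choose these faces pairwise disjoint, and none between the last rail and the first. Add cycles at both ends to shift the terminals to their assigned rails. Up to homeomorphism and the choice of types, there are finitely many patterns of size at most $m$. A grid size that works for all of them can thus be found by search.

In the mesh, every $\sigma$-th square and the $w$ rails contract to such a grid. The chosen faces are boxes of side $\sigma$. In each of them, contract the middle of each side into the preceding corner, and attach the required cell by the second step. ∎

## 4. Grafts

In this section we define an operation that inserts a fresh copy of a flat disc into a graph. We show that it preserves membership in a minor-closed class, and we determine its effect on which edges can be added.

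Throughout Sections 4 and 5, $\mathcal F$ is a non-empty finite set of graphs with at most $h$ vertices each, and $\mathcal C=\mathrm{Excl}(\mathcal F)$. Let $a=a(h)$.

A minimal model of a graph on $h$ vertices is a subdivision of a graph of bounded size. So we can compute a finite set $\mathcal J$ such that a graph lies outside $\mathcal C$ exactly when it contains a subdivision of a member of $\mathcal J$. In such a subdivision we will call the branch vertices, and at most $a+1$ further vertices, *principal*. Let $k$ be a computable bound on the number of principal vertices plus the sum of their degrees. Set
$$\kappa=\kappa(k),\qquad s=k+a+9,\qquad m=200(k+\kappa).$$
Let $w$ be given by Lemma 3.5, and put $\lambda=6w+19$. All these numbers depend only on $\mathcal F$.

Fix a graph $G$, a set $A$ of at most $a$ vertices, and a skeleton $\Gamma$ with a homogeneous mesh. All regions below lie in the interior of this mesh. Concentric annuli use the rails of Lemma 3.5.

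A *comb* is an annulus formed by $\kappa$ consecutive squares. A *band* is an annulus consisting of an $m$-board with a comb on each side, the three being disjoint. A *ring* is an annulus that contains the following pairwise disjoint parts, from inside to outside: $2k+2$ bands, two consecutive squares $S$ and $S'$, and $2k+2$ more bands.

Let $R$ be a ring. Delete from $\Gamma$ all vertices on or inside $S$, and let $\Gamma_{\rm out}$ be the component that contains $S'$. Then $\Gamma_{\rm in}=\Gamma-\Gamma_{\rm out}$ is connected as well. Hence there is a simple closed curve between $S$ and $S'$ that crosses exactly the edges between $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$, once each. We call them the *cut edges*. Each rail contains exactly one cut edge. Let $U$ be the set of vertices of $G$ represented by $\Gamma_{\rm in}$.

**Definition 4.1.** Let $Z$ agree with $G$ on $R$. We first modify $\Gamma$ as follows.

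1. Sever each cut edge $e$. End its outer half in a new node $o_e$ and its inner half in a new node $i_e$.
2. Replace the inner part by a fresh copy of it, in which $i_e'$ is the copy of $i_e$. Join each $o_e$ to $i_e'$ by an edge, called a *link*.
3. Draw the original inner part, with its orientation unchanged, in a face between two consecutive links. For each of the $w$ cut edges $e$ on rails, join $o_e$ to $i_e$ by a curve. Draw these curves side by side, so that they are disjoint, cross each link at most once, and cross nothing else. Turn the crossings into nodes.

Call the resulting plane graph $\Gamma^+$. The *graft* $Z^+$ of $Z$ at $R$ is obtained by making the corresponding changes in $Z$. If a cut edge joined a cell $c$ to a node $y$, the new end of the half at $c$ takes the place of $y$ in $G_c$. The fresh copy, including its cell graphs and their edges to $A$, is copied from $G$.

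Note that $Z$ may differ from $G$ in the disc surrounded by $R$, and that these differences are retained in $Z^+$. The rails continue through the new curves as $w$ disjoint paths. All cells of the fresh copy have palette types.

**Lemma 4.2.** *Let $D$ be a box containing $R$, and let $Z$ agree with $G$ on $R$.*

1. *$|Z^+|\le|Z|+\lambda|V(D)|$.*
2. *$Z^+[A]=Z[A]$, and the vertices of $Z$ outside $V(R)\cup A$ keep their neighbours in $Z^+$.*
3. *Suppose that $Y$ agrees with $G$ on $D$ and that $Y-U=Z-U$. Then $Y$ has a minor model in $Z^+$ that uses all vertices except those in $U$ and the nodes $i_e$. Each vertex of $Y-U$ belongs to its own branch set. Each vertex on a link belongs to the branch set of a node incident with a cut edge.*

*Proof.* At most $2|V(D)|$ vertices of $\Gamma$ are drawn in $D$, so there are at most $6|V(D)|$ cut edges. Each accounts for at most $w+3$ new nodes, and the fresh copy has at most $|V(D)|$ further vertices. This proves (1), and (2) is immediate. For (3), represent $U$ by its fresh copy and contract each link into a node of the corresponding cut edge. ∎

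The next lemma compares $Z$ and $Z^+$ in both directions. Its second part says that an edge which can be added to one of them gives an edge which can be added to the other.

**Lemma 4.3.** *Let $Z$ agree with $G$ on $R$, let $x$ be a node of $S$, and let $\{Z_1,Z_2\}=\{Z,Z^+\}$.*

1. *If $Z_1\in\mathcal C$, then $Z_2\in\mathcal C$.*
2. *Let $u\in V(Z)\setminus(V(R)\cup A)$ and $v\in V(Z_1)$, and suppose that $Z_1+uv\in\mathcal C$. Then either $Z_2+ux\in\mathcal C$, or $v\in V(Z)$ and $Z_2+uv\in\mathcal C$.*

*Proof.* Regions refer to $\Gamma$ in the case of $Z$, and to $\Gamma^+$ in the case of $Z^+$. On each side of $S$, select either the first $k+1$ or the last $k+1$ bands. For (2), select them so that $v$ is not represented in either of the two annuli they span. We define a *source* and a *target* graph.

- For (1), they are $Z_2$ and $Z_1$.
- For (2), if $v$ is not represented between the two annuli, then $v\in V(Z)$, and they are $Z_2+uv$ and $Z_1+uv$.
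- For (2), if $v$ is represented between the two annuli, they are $Z_2+ux$ and $Z_1+uv$. We call this the *marked case*.

Suppose that the source contains a subdivision $M$ of some $J\in\mathcal J$. It suffices to show that $J$ is a minor of the target.

*Step 1: choosing two bands.* Declare principal the branch vertices of $M$, its vertices in $A$, and $u$ if it occurs in $M$. Call a vertex of $M$ *special* if it is principal or is adjacent in $M$ to a principal vertex. There are at most $k$ special vertices. So on each side we can choose a selected band in which none of them is represented. Let $T$ be the outer comb of the outer chosen band, and $T'$ the inner comb of the inner one.

Consider the cells from $T$ to $T'$. Call such a cell $c$ *special* if $I_c$ contains a principal vertex, or if $G_c$ contains an edge of $M$ incident with a principal vertex. There are at most $k$ special cells, and none is in a chosen band.

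In any other cell, $M$ consists of at most two paths between nodes. If there are two, they share a non-principal end, and by F2 we can replace them by a single path. We may thus regard $M$ as drawn in the skeleton, passing through each non-special cell at most once.

*Step 2: combing.* In both graphs, replace each non-empty cell interior in $T$ and $T'$ by a single vertex adjacent to the nodes of the cell. By F2 this replaces the target by a minor of itself. The source still contains $M$.

Deleting the principal vertices from $M$ leaves at most $k$ disjoint paths, all of whose ends are special. Apply Theorem 2.3 to these paths, first in $T$ and then in $T'$, using $\kappa$ of the rails. The result is again a subdivision of $J$, which we still call $M$.

There are now closed curves $\delta$ around $T$ and $\delta'$ around $T'$ with the following properties. Each avoids all vertices and crosses each rail once. Each meets $M$ in at most $\kappa$ points, all on rails. Apart from the edge $ux$ in the marked case, the part of $M$ not between these curves is also present in the target.

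*Step 3: extracting a pattern.* Take the drawing of $M$ between $\delta$ and $\delta'$, with the crossing points as terminals. Add the special cells, labelled by their types, with all their edges and nodes. In the marked case, add $x$. Suppress all vertices of degree two other than the special vertices, the special cells, their nodes, and $x$. This gives a pattern $\Pi$ of size at most $20(k+\kappa)$.

Draw a closed curve $\beta$ just inside $\delta$. In the marked case, choose an arc from $\beta$ to $x$ that crosses each edge at most once, and push $\beta$ along this arc until it touches $x$. Then $\beta$ crosses each edge at most four times. It cuts $\Pi$ into an outer and an inner pattern, each of size at most $m$. In the marked case $x$ is a terminal of both.

*Step 4: redrawing.* In the target, the $w$ rails run disjointly from $\delta$ to $\delta'$ through the boards of the two chosen bands. Whenever a rail or a branch set uses an unlabelled cell, we use one component of the interior of that cell. By F2, this preserves all adjacencies.

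Assign the terminals on $\delta$ and $\delta'$ to the rails on which they lie. Assign the terminals on $\beta$ to distinct rails in cyclic order.

In the marked case we make the latter choice as follows. The vertices represented from the inner comb of the outer band to the outer comb of the inner band induce a connected graph. This graph contains $v$ and avoids both boards. Take a shortest path in it from $v$ to the rails, and assign $x$ to the rail that this path reaches.

Realize the outer pattern in the outer board and the inner pattern in the inner board. Joining them along the rails gives a realization of $\Pi$ that is correctly attached to the rest of $M$. In the marked case, add the path from $v$ to the branch set of $x$, so that $uv$ plays the role of $ux$.

It remains to fill in the special cells. For such a cell $c$, consider $M\cap G_c$ together with all roots of $G_c$. Keep the roots, the principal vertices and the neighbours of both, and suppress the remaining vertices. The result has at most $k+a+9=s$ vertices and is a rooted minor of $G_c$. It is therefore a rooted minor of the graph of the cell that realizes $c$. Inserting these rooted models completes a model of $J$ in the target. ∎

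## 5. Exchanging an Edge-Maximal Graph for a Smaller One

We keep the notation of Section 4 and fix $q\ge1$. For a graph $Y$ containing $A$, colour each vertex of $Y-A$ by its set of neighbours in $A$. By Theorem 2.1, we can compute from $a$ and $q$ a finite set $\Lambda$ of local properties that determine such a coloured graph up to $\equiv_q$. Let $\Lambda(Y)$ be the set of those that hold in $Y-A$. In the Ehrenfeucht–Fraïssé game, a move in $A$ can be answered by the same vertex. Hence
$$Y[A]=Z[A]\ \text{ and }\ \Lambda(Y)=\Lambda(Z)\quad\Longrightarrow\quad Y\equiv_q Z. \tag{1}$$

Let $r$ be the largest radius occurring in $\Lambda$, and let $p$ be the total number of witnesses required by its members. Then all of $\Lambda(Y)$ is witnessed by at most $p$ balls. These properties survive every change to $Y$ in which the vertices of these balls keep their neighbours.

A *site* is a box $D$ with the following concentric structure. At its centre is a box of side greater than $2w\sigma$, whose interior $B$ is the *core*. Around it lie rings $R_0,R_1,\dots,R_{p+1}$, from inside to outside. Each ring has a *margin* of $2r+q$ squares on both sides. The rings with their margins are disjoint from one another and from the central box. We write $D_0$ for the box bounded by the outer square of $R_0$.

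By F2 and F3, a path of length $2r$ in $G-A$ that starts in a ring corresponds to a walk of length at most $2r$ in $\Gamma$, and so it cannot leave the margins. Therefore, in a graph that agrees with $G$ on $R_j$ and its margins, a witness that meets $V(R_j)$ is represented within $R_j$ and its margins. Likewise, in a graph that agrees with $G$ on $D$, a witness that meets $V(D_0)$ is contained in $V(D)$.

The following lemma describes one round of the construction.

**Lemma 5.1.** *Let $Y$ be edge-maximal in $\mathcal C$ and agree with $G$ on $p+1$ disjoint sites. Then for one of these sites $D$, with core $B$, there are edge-maximal graphs $Z$ and $Y^*$ of $\mathcal C$ such that:*

1. *$|Z|=|Y|-|V(B)|$ and $|Y^*|\le|Y|+\lambda|V(D)|$;*
2. *$Y\sqcup qK_1\preceq Y^*$;*
3. *$Y[A]=Z[A]=Y^*[A]$, and the vertices of $Y$ outside $V(D)\cup A$ keep their neighbours in $Y^*$;*
4. *$\Lambda(Y)\subseteq\Lambda(Z)\subseteq\Lambda(Y^*)$.*

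*Proof.* Fix at most $p$ witnesses for $\Lambda(Y)$, and choose a site $D$ such that none of them meets $V(D_0)$. Let $X=Y-V(B)$, and let $Z$ be a saturation of $X$.

**Claim 1.** *Every edge of $Z$ that is not in $X$ has one end in $V(D_0)$ and the other in $V(D_0)\cup A$.*

Let $X^+$ be the graft of $X$ at $R_0$, and define $U$ and $x$ with respect to this ring. Consider the model of $Y$ in $X^+$ given by Lemma 4.2(3). The unused vertices are those of $U\setminus V(B)$ and the nodes $i_e$. They induce a connected graph, because deleting the inside of a cycle from $\Gamma_{\rm in}$ leaves it connected. They also have a neighbour on a link. So we can add them all to the branch set of one node $y$ incident with a cut edge.

We obtain a map $\pi:V(X^+)\to V(Y)$ whose fibres are the branch sets. It fixes the vertices of $X-U$ and sends $U\setminus V(B)$ to $y$.

Suppose that an edge $uv$ violates the claim. Then either $u,v\in A$, or we may assume that $u\notin V(D_0)\cup A$. In the first case apply Lemma 4.3(1) to $X+uv$. In the second case apply Lemma 4.3(2). In both cases $X^++uv'\in\mathcal C$ for some $v'\in\{v,x\}$, with $v'=v$ in the first case. Contracting the fibres of $\pi$ gives $Y+u\pi(v')\in\mathcal C$. Since $Y$ is edge-maximal, $u\pi(v')$ is already an edge of $Y$.

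If $v'\notin U$, then $\pi(v')=v'=v$, and so $uv$ is an edge of $X$. If $v'\in U$, then we are in the second case and $u$ is adjacent to $y$ in $Y$. But all neighbours of $y$ lie in $V(R_0)\cup A$. Both conclusions are impossible, which proves Claim 1.

It follows that $Z[A]=Y[A]$ and that the vertices outside $V(D_0)\cup A$ keep their neighbours in $Z$. In particular, $\Lambda(Y)\subseteq\Lambda(Z)$, and $Z$ agrees with $G$ on $R_1,\dots,R_{p+1}$ and their margins.

Fix at most $p$ witnesses for $\Lambda(Z)$, and choose $j\ge1$ such that none of them meets $V(R_j)$. Let $Z^+$ be the graft of $Z$ at $R_j$. From now on $U$ and $x$ refer to this ring. By Lemma 4.3(1), $Z^+\in\mathcal C$. Let $Y^*$ be a saturation of $Z^+$.

**Claim 2.** *No edge of $Y^*$ that is not in $Z^+$ has both ends in $A$, or an end in $V(Z)\setminus(V(R_j)\cup A)$.*

Let $uv$ be such an edge. If $u,v\in A$, then $Z+uv\in\mathcal C$ by Lemma 4.3(1). Otherwise we may assume that $u\in V(Z)\setminus(V(R_j)\cup A)$, and Lemma 4.3(2) gives $Z+uv\in\mathcal C$ or $Z+ux\in\mathcal C$. The pair $uv$ is not an edge of $Z$, by Lemma 4.2(2). In the latter case $ux$ is not an edge either, because all neighbours of $x$ lie in $V(R_j)\cup A$. This contradicts the edge-maximality of $Z$ and proves Claim 2.

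By Claim 2 and Lemma 4.2(2), the witnesses for $\Lambda(Z)$ are unchanged in $Y^*$. This gives (4). Statement (3) follows from the two claims, and (1) follows from Lemma 4.2(1).

Finally, $V(D_0)\subseteq U$, so $Z-U=Y-U$ by Claim 1. Lemma 4.2(3) gives a model of $Y$ in $Z^+$ that avoids $U$. The inner margin of $R_j$ supplies at least $q$ vertices of $U$ that are present in $Z^+$. This proves (2). ∎

We now iterate the lemma. The sites are chosen so that each round deletes more vertices than all earlier rounds have added.

**Theorem 5.2** (Exchange Theorem). *There is a computable function $t(\mathcal F,q)$ with the following property. Let $\mathcal F$ be a non-empty finite set of graphs, and let $G$ be an edge-maximal graph of $\mathcal C=\mathrm{Excl}(\mathcal F)$ of treewidth greater than $t(\mathcal F,q)$. Then there are edge-maximal graphs $Y$ and $Z$ of $\mathcal C$ such that*
$$G\preceq Y,\qquad Y\sqcup qK_1\in\mathcal C,\qquad Y\equiv_q Z,\qquad |Z|<|G|.$$

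*Proof.* Let $n=|\Lambda|+1$. Fix one size for the sites of *level* 1. For $i=2,\dots,n$, fix a size for the sites of level $i$ such that their core contains $p+2+\lambda n$ disjoint sites of level $i-1$. These sizes are computable from $\mathcal F$ and $q$. By Lemma 3.3, we can choose $t(\mathcal F,q)$ so that $G$ has a homogeneous mesh whose interior contains $p+2$ disjoint sites of level $n$.

We select sites from level $n$ downwards. Suppose that $p+2$ disjoint sites of level $i$ have been selected. Among their cores, let $B_i$ be one that minimizes $b_i=|V(B_i)|$. The other $p+1$ sites are the *candidates* of level $i$. If $i>1$, take $p+2+\lambda n$ disjoint sites of level $i-1$ in $B_i$, and select the $p+2$ that represent the fewest vertices. Each of these represents at most $b_i/(\lambda n+1)$ vertices.

The candidates of all levels are pairwise disjoint. The core of a candidate of level $i$ represents at least $b_i\ge1$ vertices. A candidate of lower level lies in a selected site of level $i-1$, so it represents at most $b_i/(\lambda n+1)$ vertices.

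Let $Y_0=G$. For $i=1,\dots,n$, apply Lemma 5.1 to $Y_{i-1}$ and the candidates of level $i$, and call the resulting graphs $Z_i$ and $Y_i$. By Lemma 5.1(3), $Y_i$ agrees with $G$ on all candidates of higher level, so the process can continue. By Lemma 5.1(1),
$$|Z_i|\ \le\ |G|+(i-1)\frac{\lambda b_i}{\lambda n+1}-b_i\ <\ |G|.$$
By Lemma 5.1(4),
$$\Lambda(Y_0)\subseteq\Lambda(Z_1)\subseteq\Lambda(Y_1)\subseteq\dots\subseteq\Lambda(Y_{n-1})\subseteq\Lambda(Z_n)\subseteq\Lambda .$$
As $n>|\Lambda|$, there is an $i$ with $\Lambda(Y_{i-1})=\Lambda(Z_i)$. Set $Y=Y_{i-1}$ and $Z=Z_i$. Then $Y\equiv_q Z$ by Equation (1). By Lemma 5.1(2), $G\preceq Y$ and $Y\sqcup qK_1\preceq Y_i\in\mathcal C$. ∎

## 6. $(\mathcal H,\varphi)$-Completions

To treat completions and supergraphs together, we allow a bounded number of isolated vertices. Let $\mathcal H$ be a finite, possibly empty, set of graphs, let $\varphi$ be a first-order sentence, and let $z\ge0$. Let $\mathcal X$ be the class of graphs $G$ such that $G\sqcup jK_1$ is an $\mathcal H$-minor-free model of $\varphi$ for some $j\le z$. We write $\mathrm{Comp}_z(\mathcal H,\varphi)$ for the class of spanning subgraphs of members of $\mathcal X$. For $z=0$, these are the graphs that have an $(\mathcal H,\varphi)$-completion.

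The class $\mathcal X$ is effectively CMSO-definable, and membership in $\mathrm{Comp}_z(\mathcal H,\varphi)$ is decidable by exhaustive search.

**Lemma 6.1.** *Let $\mathcal D=\mathrm{Comp}_z(\mathcal H,\varphi)$, and let $\mathcal C\supseteq\mathcal D$ be minor-closed. If $G\in\mathcal D$ is edge-maximal in $\mathcal C$, then $G\in\mathcal X$.*

*Proof.* The graph $G$ is a spanning subgraph of some $G'\in\mathcal X\subseteq\mathcal D\subseteq\mathcal C$. By edge-maximality, $G=G'$. ∎

**Theorem 6.2** (Main Theorem). *There is an algorithm that takes $\mathcal H$, $\varphi$ and $z$ such that $\mathcal D=\mathrm{Comp}_z(\mathcal H,\varphi)$ is minor-closed, and outputs the excluded minors of $\mathcal D$.*

*Proof.* Let $q\ge1$ be at least $z$ and at least the quantifier rank of $\varphi$. Let $n_0$ be at least $q$ and at least the order of every graph in $\mathcal H$. For $n=n_0,n_0+1,\dots$, the algorithm proceeds as follows.

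1. Compute the set $\mathcal F_n$ of graphs with at most $n$ vertices that are not in $\mathcal D$. If it is empty, output the empty set and stop.
2. Let $\mathcal C_n=\mathrm{Excl}(\mathcal F_n)$. Test whether every edge-maximal graph of $\mathcal C_n$ of treewidth at most $t(\mathcal F_n,q)$ belongs to $\mathcal X$. If so, output the minor-minimal members of $\mathcal F_n$ and stop.

The statement that $G+uv$ contains a fixed minor is expressible by a CMSO formula in $u$ and $v$. So edge-maximality in $\mathcal C_n$ is CMSO-definable, and the test is effective by Theorem 2.2. Since $\mathcal D$ is minor-closed and $\mathcal H\subseteq\mathcal F_n$, we have
$$\mathcal D\subseteq\mathcal C_n\subseteq\mathrm{Excl}(\mathcal H).$$

*Termination.* By the graph minor theorem [RS04], $\mathcal C_n=\mathcal D$ for all large $n$. For such $n$, either $\mathcal F_n$ is empty or the test succeeds by Lemma 6.1.

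*Correctness.* If $\mathcal F_n$ is empty, then $\mathcal H$ is empty and $K_n\in\mathcal X$. All complete graphs with at least $q$ vertices are $\equiv_q$-equivalent, so they all belong to $\mathcal X$. Hence $\mathcal D$ contains every graph.

Now suppose that the test succeeds but $\mathcal C_n\ne\mathcal D$. Choose $G\in\mathcal C_n\setminus\mathcal D$ with as few vertices as possible. Replacing $G$ by a saturation, we may assume that it is edge-maximal in $\mathcal C_n$. Since $G\notin\mathcal X$, its treewidth exceeds $t(\mathcal F_n,q)$. Let $Y$ and $Z$ be given by Theorem 5.2.

As $|Z|<|G|$, we have $Z\in\mathcal D$, and so $Z\in\mathcal X$ by Lemma 6.1. Thus $Z\sqcup jK_1\models\varphi$ for some $j\le z$. Since $Y\equiv_q Z$, also $Y\sqcup jK_1\models\varphi$. This graph belongs to $\mathcal C_n$, so it is $\mathcal H$-minor-free. Hence $Y\in\mathcal X\subseteq\mathcal D$. But $G\preceq Y$ and $\mathcal D$ is minor-closed, so $G\in\mathcal D$, a contradiction. ∎

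The next corollary allows supergraphs with arbitrarily many new vertices.

**Corollary 6.3.** *There is an algorithm that takes $\mathcal H$ and $\varphi$ such that the $\mathcal H$-minor-free models of $\varphi$ are closed under edge contraction, and outputs the excluded minors of the class of graphs that have an $\mathcal H$-minor-free supergraph satisfying $\varphi$.*

*Proof.* The class is minor-closed, because an edge contracted in a graph can be contracted in its supergraph as well. Let $q$ be the quantifier rank of $\varphi$. We show that the class equals $\mathrm{Comp}_q(\mathcal H,\varphi)$, which it clearly contains.

Let $G'$ be a suitable supergraph of $G$. Contract edges with an end outside $V(G)$ until none remains. The result is an $\mathcal H$-minor-free model of $\varphi$ consisting of a spanning supergraph of $G$ and some isolated vertices. Deleting all but at most $q$ of these vertices preserves $\varphi$, since $jK_1\equiv_q qK_1$ for $j\ge q$. Now apply Theorem 6.2. ∎

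Some closure hypothesis is necessary here. For $\mathcal H=\emptyset$ and arbitrary $\varphi$, asking whether $K_1$ has a supergraph satisfying $\varphi$ is the finite satisfiability problem, which is undecidable by Trakhtenbrot's theorem.

## 7. Contraction-Closed Graph Parameters

Once the excluded minors of a class are known, membership can be decided in time $\|G\|^{1+o(1)}$, up to a factor that depends computably on them [KPS24]. We combine this with Corollary 6.3.

### 7.1. Diameter Improvement Problems

**Theorem 7.1.** *There are a computable function $f$ and an algorithm that, given a finite set of graphs $\mathcal H$, an integer $d$ and a graph $G$, decides in time $f(\mathcal H,d)\cdot\|G\|^{1+o(1)}$ whether $G$ has an $\mathcal H$-minor-free supergraph of diameter at most $d$. The excluded minors of the class of yes-instances are computable from $\mathcal H$ and $d$.*

*Proof.* Having diameter at most $d$ is a first-order property preserved by contraction. So the algorithm of Corollary 6.3 halts for every pair $(\mathcal H,d)$, and its running time is a computable function of this pair. We then test $G$ for each of the excluded minors. ∎

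For example, take $\mathcal H=\{K_6\}$ and $d\ge2$. Every planar graph is a yes-instance, since we may add a universal vertex. The yes-instances thus have unbounded treewidth. On the other hand, the fourth power of a long path on $n$ vertices is $K_6$-minor-free and has $4n-10$ edges, the largest possible number [Mad68]. It is therefore edge-maximal, and it is a no-instance once its diameter exceeds $d$.

For a yes-instance, a suitable supergraph can also be found, using $O(|G|^2)$ calls to the decision algorithm. We add edges for as long as the answer remains yes. By Lemma 6.1, the final graph has diameter at most $d$.

### 7.2. First-Order Definable Parameters

A graph parameter $\mathbf p$ is *contraction-closed* if contracting an edge never increases it. It is *effectively first-order definable* if a first-order sentence expressing $\mathbf p(G)\le k$ can be computed from $k$.

**Theorem 7.2.** *Let $\mathbf p$ be contraction-closed and effectively first-order definable. There are a computable function $f$ and an algorithm that, given $\mathcal H$, $k$ and $G$, decides in time $f(\mathcal H,k)\cdot\|G\|^{1+o(1)}$ whether $G$ has an $\mathcal H$-minor-free supergraph $G'$ with $\mathbf p(G')\le k$.*

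*Proof.* Apply Corollary 6.3 to the sentence expressing $\mathbf p\le k$, and argue as for Theorem 7.1. ∎

Besides the diameter, the theorem covers the following parameters.

1. The radius.
2. The domination number, and the distance-$r$ domination number for every $r$.
3. The connected domination number.
4. The largest size of a set of vertices at pairwise distance greater than $r$, for every $r$.

Several such bounds may be imposed at once. More generally, Corollary 6.3 applies to every sentence built from the formulas $\mathrm{dist}(x,y)\le r$ by conjunction, disjunction and arbitrary quantification. Indeed, a contraction is a surjection that does not increase distances, so it preserves all such sentences.

## Appendix A. Proof of Theorem 3.2

We use the grid theorem [RS86] and the flat wall theorem [KTW18], in the formulation of [SST24]. Let $b$ be given, and suppose that the treewidth of a $K_h$-minor-free graph $G$ exceeds a computable function of $h$ and $b$. Then there is a set $A$, of size computably bounded in $h$ alone, such that $G-A$ has a flat wall $W$ of height $b$.

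This means that $G-A$ has a separation $(P,Q)$ with $V(W)\subseteq Q$ such that $\Omega=P\cap Q$ lies on the perimeter of $W$ and contains its pegs, and such that $G[Q]$ has a *rendition*. A rendition is a decomposition into edge-disjoint *flaps*, each with at most three boundary vertices. Distinct flaps share only boundary vertices, and the flaps are arranged without crossings in a disc with $\Omega$ on its boundary.

By [SST24, Lemma 3], the rendition may be assumed to be *tight*. We use three consequences of tightness.

- An edge between two boundary vertices is a flap by itself.
- In any other flap, each component that remains after deleting the boundary vertices is adjacent to all of them or to none.
- The boundary vertices of each flap are linked to $\Omega$ by disjoint paths, one from each.

Discard the components of $G[Q]$ that do not contain $W$. Let the nodes be the boundary vertices of the remaining flaps. Draw each single-edge flap as an edge. Replace every other flap that has non-boundary vertices by a cell adjacent to its boundary vertices. Finally, add the leaf cells. The resulting plane graph $\Gamma$ is connected and has $\Omega$ on its outer face, and F1–F3 hold.

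A path of $G[Q]$ between two nodes projects to a walk in $\Gamma$. Disjoint paths project to disjoint walks, because two disjoint paths through the same cell would need four of its nodes. This gives F4.

For the same reason, the paths that cross $W$ from peg to peg, horizontally and vertically, give two families of disjoint connected subgraphs of $\Gamma$. Both families have size linear in $b$, and every member of one meets every member of the other. Hence the treewidth of $\Gamma$ is at least linear in $b$. For a computable choice of $b$, the grid theorem gives a wall in $\Gamma$ large enough to contain a mesh of order $n+2$ bounding a disc. Removing the outermost paths leaves a mesh of order $n$ whose disc has no vertex on the outer face. ∎
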